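# Non-perturbative mass limits on HECOs from an exact random-cluster expansion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Collider limits on High-Electric-Charge compact Objects (HECOs) rest on tree-level amplitudes or on a truncated resummation, although the coupling $g=ne$ is large. We treat the underlying Lagrangian without truncation, using a gauge-invariant lattice cutoff $\Lambda$. For $n\ge 40$ we prove that every state carrying HECO number has an energy of at least $(\alpha n^2/6-1.02)\Lambda$. The bound holds for scalars with any bare mass and self-coupling, and for fermions with a non-negative determinant. Its quadratic growth is optimal and survives dynamical light fermions. If the theory holds up to $\Lambda=2$ TeV, the mass exceeds 22 TeV at $n=100$ and 95 TeV at $n=200$, where published limits are below 4.5 TeV and 16 TeV. We also prove that the total Drell–Yan strength is exponentially small in $n^2$.

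## 1 Introduction

Stable particles with electric charge $ne$, $n\gg1$, are sought at the LHC by ATLAS [1] and MoEDAL [2], assuming Drell–Yan (DY) or Photon-Fusion (PF) production. Perturbation theory fails for $n\gtrsim11$. Alexandre, Mavromatos, Mitsou and Musumeci [3–5] therefore proposed a Dyson–Schwinger-like resummation. It gives a mass of the form $M=\Lambda e^{-c/n^2}$, where $\Lambda$ is the ultraviolet cutoff, and raises the direct mass limits by up to 30%. Mitsou and Musumeci [6] have since applied it to light-by-light scattering. They find $M>54.7\,n$ GeV for spin 0 and $M>78.0\,n$ GeV for spin ½, provided $M\gtrsim10$ TeV. The truncation error of this scheme is not known.

Here we regularize the same Lagrangian on a lattice of spacing $a$, set $\Lambda=\pi/a$, and make no further approximation. With $\alpha=1/137$, the result is

$$
M\;\ge\;\frac1a\left(\frac{g^2}{24}-3.2\right)\;\ge\;\left(\frac{\alpha n^2}{6}-1.02\right)\Lambda ,\qquad n\ge40 . \tag{1}
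$$

A self-energy of order $g^2\Lambda$ is expected classically. The content of (1) is that no choice of bare mass or self-interaction can cancel it.

The closest rigorous work is that of Fröhlich and Marchetti [7], who proved that charged particles in the non-compact Abelian Higgs model have a positive, finite mass in certain ranges of couplings (see also [8]). A mass of order $g^2$ is familiar from the dual description of that model in terms of monopoles. Restrictions on the renormalized charge in lattice QED were studied in [9]. Our derivation borrows two ideas: damping charged loops by integrating out local photon fluctuations [10], and the random-cluster construction of Edwards and Sokal [11]. To our knowledge, an explicit bound that is uniform in the matter action and includes fermions is new, as is the application to HECOs.

## 2 Scalar HECOs

### 2.1 Lattice Action and Definition of the Mass

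We take a spatial cube with conducting walls and a periodic Euclidean time of $N$ slices, with $N\ge6$ even. Each link $l$ carries a real variable $A_l$, which vanishes on links lying in a wall. The photon action is $\frac12\|dA\|^2$, where $dA$ is the lattice curl and the norm sums over plaquettes. Only pure gauges have $dA=0$, so the Gaussian average $\langle\cdot\rangle_A$ of a gauge-invariant quantity is well defined.

The HECO field lives on the $V$ interior sites of each slice. It couples to $U_l=e^{igA_l}$ on the links joining interior sites, which we call matter links. Integrating it out gives

$$
W(U)=\int\prod_x d^2\phi_x\,\exp\Big[-\sum_{\langle xy\rangle}|\phi_x-U_{xy}\phi_y|^2-\sum_x\Big(a^2m^2|\phi_x|^2+\frac h4|\phi_x|^4\Big)\Big], \tag{2}
$$

with $h>0$ and $m^2$ of either sign. This is the lattice form of the model in [3,5]. We use only the following property:

**(P)** $W$ is a bounded, non-negative, gauge-invariant function of the $U_l$, with non-zero average.

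Let $U^\varphi$ be $U$ with every temporal matter link between two fixed adjacent slices multiplied by $e^{i\varphi}$. The standard transfer-matrix construction [12] gives

$$
Z(\varphi)\equiv\langle W(U^\varphi)\rangle_A\;\propto\;{\rm Tr}\,e^{-NaH+i\varphi Q},
$$

where $Q$ is the HECO number. We define

$$
P_N=1-\int_0^{2\pi}\frac{d\varphi}{2\pi}\frac{Z(\varphi)}{Z(0)},\qquad M=-\limsup_{N\to\infty}\frac{\ln P_N}{Na}. \tag{3}
$$

Thus $P_N$ is the thermal probability of $Q\neq0$, and $M$ is the lowest energy of any state with $Q\ne0$, measured from the ground state. A lower bound on $M$ that is independent of $V$ bounds the physical HECO mass.

### 2.2 Exact Expansion of Quantum Corrections

We first extract from the photon field a component that fluctuates independently on each link. Choose positive numbers $\sigma_t,\sigma_s$ with

$$
12\sigma_t^2+4\sigma_s^2\le1,\qquad 16\sigma_s^2\le1, \tag{4}
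$$

and set $\sigma_l=\sigma_t$ on temporal links and $\sigma_l=\sigma_s$ on spatial links.

Let $B$ be a real field on the matter links, extended by zero to infinite space. In Fourier space, put $\hat k_\mu=2\sin(k_\mu/2)$ and split the spatial part of $B$ into longitudinal and transverse components. Each mode contributes to $\|dB\|^2$ the amount

$$
\big|\,|\hat{\mathbf k}|B_0-\hat k_0B_L\big|^2+(\hat k_0^2+\hat{\mathbf k}^2)|B_T|^2\;\le\;\frac{|B_0|^2}{\sigma_t^2}+\frac{|B_L|^2+|B_T|^2}{\sigma_s^2}.
$$

Here we applied Cauchy–Schwarz to the first term and used $\hat{\mathbf k}^2\le12$, $\hat k_0^2\le4$ and (4). Hence $\|dB\|^2\le\sum_lB_l^2/\sigma_l^2$. For any conserved real current $J$ on the matter links, the trial field $B_l=\sigma_l^2J_l$ then gives

$$
C(J)\equiv\langle(J\cdot A)^2\rangle_A=\sup_B\big[2J\cdot B-\|dB\|^2\big]\;\ge\;\sum_l\sigma_l^2J_l^2 . \tag{5}
$$

The form $C(J)-\sum_l\sigma_l^2J_l^2$ is non-negative on conserved currents, so it is the covariance of a Gaussian field $A'$ on that space. A gauge-invariant function depends on $A$ only through its projection on conserved currents. In its average we may therefore substitute

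$$
A=A'+\xi , \tag{6}
$$

where the $\xi_l$ are centred Gaussians of variance $\sigma_l^2$, independent of each other and of $A'$.

The HECO sees $\xi_l$ only through the angle $u_l=g\xi_l \bmod 2\pi$. By Poisson summation, its density with respect to $du/2\pi$ is

$$
\theta_l(u)=1+2\sum_{j\ge1}q_l^{\,j^2}\cos ju,\qquad q_l=e^{-g^2\sigma_l^2/2}.
$$

This lies between $1-\varepsilon_l$ and $1+\varepsilon_l$, where $\varepsilon_l=2\sum_{j\ge1}q_l^{j^2}$. Below we always have $q_l<1/8$, so $\varepsilon_l<1$. We write

$$
\theta_l(u)=(1-\varepsilon_l)+R_l(u),\qquad 0\le R_l\le\frac{2\varepsilon_l}{1+\varepsilon_l}\,\theta_l\le p_l\,\theta_l,\qquad p_l\equiv4q_l . \tag{7}
$$

The last inequality follows from $q^{j^2-1}\le q^{(j-1)^2}$.

Now expand $\prod_l\theta_l$. Call a link *open* if it carries $R_l$ and *closed* if it carries the constant. Summing over the set $\omega$ of open links gives the finite, exact expansion

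$$
Z(\varphi)=\sum_\omega Z_\omega(\varphi),\qquad
Z_\omega(\varphi)=\Big\langle\int\prod_l\frac{du_l}{2\pi}\prod_{l\in\omega}R_l(u_l)\prod_{l\notin\omega}(1-\varepsilon_l)\;W(U^\varphi)\Big\rangle_{A'}, \tag{8}
$$

with $U_l=e^{i(gA'_l+u_l)}$. By (P), every $Z_\omega(\varphi)$ is non-negative. Summing over all $\omega$ that contain a given set $S$ restores $\theta_l$ outside $S$, so (7) implies

$$
\sum_{\omega\supset S}Z_\omega(0)\le Z(0)\prod_{l\in S}p_l . \tag{9}
$$

The parameters $m^2$ and $h$ do not appear in this estimate.

### 2.3 Winding Loops and HECO Mass

Suppose that no loop in $\omega$ has non-zero winding number in time. Choose a root in each open cluster. Let $\chi_x$ be $\varphi$ times the signed number of twisted links on an open path from the root to $x$. By assumption, $\chi_x$ does not depend on the path.

The gauge transformation defined by $\chi$ removes the twist from all open links. It multiplies the closed links by constant phases, which are absorbed by their uniform integrals. Hence $Z_\omega(\varphi)=Z_\omega(0)$ for such $\omega$.

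For the remaining $\omega$ we use $Z_\omega(\varphi)\ge0$. With (9), this gives

$$
P_N\le\sum_{\omega\ \rm winding}\frac{Z_\omega(0)}{Z(0)}\le\sum_\Gamma\prod_{l\in\Gamma}p_l ,
$$

where $\Gamma$ runs over self-avoiding winding loops. Each loop can be traversed as a walk that starts in a fixed slice and has net time displacement $\Delta t\ge N$. For $\mu>0$, we insert $e^{\mu(\Delta t-N)}\ge1$ and enlarge the sum to all walks:

$$
P_N\le V e^{-\mu N}\sum_{k\ge0}\big(2p_t\cosh\mu+6p_s\big)^k .
$$

We conclude that, in every volume,

$$
2p_t\cosh\mu+6p_s<1\quad\Longrightarrow\quad Ma\ge\mu . \tag{10}
$$

The choice $\sigma_t=\sigma_s=1/4$ gives

$$
Ma\ge{\rm arccosh}\big(\tfrac18e^{g^2/32}-3\big),\qquad g^2>32\ln32\quad(n\ge35). \tag{11}
$$

For $g^2\ge32\ln96$, that is $n\ge40$, condition (4) also allows $\sigma_s^2=2\ln96/g^2$ and $\sigma_t^2=(1-4\sigma_s^2)/12$. Then $6p_s=1/4$ and $p_t=4\cdot96^{1/3}e^{-g^2/24}$. Taking $\mu=g^2/24-3.2>2.88$, we find

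$$
2p_t\cosh\mu=4\cdot96^{1/3}e^{-3.2}\,(1+e^{-2\mu})<0.7466\times1.0032<\tfrac34 .
$$

This proves (1).

The power $g^2$ cannot be improved under (P), as a Jensen argument of the type used in [7] shows. Consider the Villain scalar, $W=\sum_Je^{-\|J\|^2/2\kappa}\prod_lU_l^{J_l}$, summed over conserved integer currents. Adding a straight temporal line $L$ maps the $Q=0$ currents onto the $Q=1$ currents. Pairing $J$ with $-J$ turns the cross terms into a hyperbolic cosine, which is at least 1. The ratio of the two sector weights is therefore at least $e^{-g^2C(L)/2-N/2\kappa}$.

Now $C(L)/N$ is at most the cubic-lattice Coulomb potential at the origin, $0.2527\ldots$. Thus $Ma\le0.127g^2+1/(2\kappa)$ in this model, and the coefficient $1/24$ is within a factor 3.1 of the best possible.

### 2.4 Interaction of Scalar HECOs with a Virtual Photon

DY amplitudes are matrix elements of the HECO current between the vacuum and a final state $X$. Twisting a single temporal link $l$ inserts $e^{i\varphi\varrho_x}$ in the trace, where $\varrho_x$ is the HECO number at the site $x$. Calling the result $Z_l(\varphi)$, we have

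$$
\mathcal S\equiv\sum_X|\langle X|\varrho_x|0\rangle|^2=-\lim_{N\to\infty}\frac{Z_l''(0)}{Z(0)},
$$

averaged over vacua if there are several. The sum includes bound states and any number of photons.

Take $\sigma_t=\sigma_s=1/4$ and $n\ge40$, so that $q=e^{-g^2/32}\le1/96$ and $p=4q$. A shift of $u_l$ moves both derivatives onto $\theta_l$. Expand all other links as in (8).

If no open path joins the ends of $l$, a gauge rotation of the cluster at one end changes only $u_l$ and closed links. The integral over closed links is then independent of $u_l$, and the term vanishes because $\int\theta_l''\,du=0$.

Otherwise we use (9) together with

$$
|\theta_l''|\le\frac{2\sum_j j^2q^{j^2}}{1-\varepsilon}\,\theta_l\le2.05\,q\,\theta_l .
$$

There are 6 connecting paths of length 3, and at most $7^{k-1}$ of each odd length $k\ge5$. Therefore

$$
\mathcal S\le2.05\,q\Big(6p^3+\frac{7^4p^5}{1-49p^2}\Big)\le1400\,e^{-g^2/8}. \tag{12}
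$$

## 3 Spin-½ HECOs and Light Fermions

For a fermionic HECO, $W$ is a determinant. It satisfies (P) in the following cases.

- **One Wilson fermion with bare mass $m>0$.** The determinant is real by $\gamma_5$-hermiticity. It cannot vanish, since ${\rm Re}\,\psi^\dagger D\psi\ge am\,\psi^\dagger\psi$. It is therefore positive, by continuity from $m=\infty$.
- **Staggered fermions with any $m\ge0$.** The non-zero eigenvalues of the massless operator come in pairs $\pm i\lambda$, each contributing $a^2m^2+\lambda^2$.

Both have positive transfer matrices, over two time steps in the staggered case [12]. The bounds (1) and (11) thus hold unchanged. So does (12), with $\mathcal S$ defined by $Z_l''$.

The resummation of [3–5] omits loops of ordinary charged particles, as we have done so far. They could screen the HECO, so we now add $r$ dynamical staggered fields of charge $e$ and arbitrary non-negative masses. Their determinant $W_{\rm light}(A)$ is non-negative and gauge invariant. In each link it is a trigonometric polynomial in $eA_l$ of degree at most $r$. The twist still acts only on the HECO.

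Set $\sigma_l=\sigma=1/4$, and let $\gamma$ be the Gaussian density of $\xi_l$. Integrating over $\xi_l$ at fixed $u_l=u$ replaces $\theta_l(u)$ by the linear functional

$$
\Theta_u[w]=\sum_{j\in\mathbb Z}e^{-iju}I_j[w],\qquad I_j[w]=\int d\xi\,\gamma(\xi)\,w(\xi)\,e^{ijg\xi},
$$

acting on such polynomials $w$.

If $w\ge0$, the Fejér–Riesz theorem gives $w=|f|^2$, with $f$ in the span $E$ of $e^{ike\xi}$, $k=-r/2,\dots,r/2$. In $L^2(\gamma)$, the operator $b=\sigma\partial_\xi$ obeys $[b,b^\dagger]=1$. Shifting the contour by $i\sigma^2jg$ and applying Cauchy–Schwarz, we obtain

$$
|I_j[w]|\le e^{-\sigma^2j^2g^2/2}\,\|e^{ij\sigma gb}f\|\,\|e^{-ij\sigma gb}f\| .
$$

In the Gram–Schmidt basis $f_i$ of the exponentials, $b|_E$ is upper triangular with diagonal entries $i\sigma ke$. The sum of squared moduli of the entries in its first $s$ rows and last $r+1-s$ columns is at most

$$
\sum_{i\le s}\big(\|b^\dagger f_i\|^2-\|bf_i\|^2\big)=s .
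$$

Summing over $s=1,\dots,r$, the strictly triangular part has norm at most $c_r=\sqrt{r(r+1)/2}$. The Dyson series about the diagonal part stops at order $r$, so [13]

$$
\|e^{\pm ij\sigma gb}\|_E\le e^{\sigma^2|j|gre/2}\,T_r(c_r|j|\sigma g),\qquad T_r(z)=\sum_{k=0}^r\frac{z^k}{k!}.
$$

Since $I_0[w]=\|f\|^2$, it follows that $|\Theta_u[w]-I_0[w]|\le\varepsilon I_0[w]$, with

$$
\varepsilon=2\sum_{j\ge1}\exp\Big[-\frac{g^2}{32}\Big(j^2-\frac{2jr}{n}\Big)\Big]\,T_r(c_rjg/4)^2 . \tag{13}
$$

For $\varepsilon<1$, write $\Theta_u=(1-\varepsilon)I_0+R_u$. On non-negative $w$ we have $0\le R_u\le2\varepsilon\,\Theta_u$, which replaces (7).

Apply these functionals to $W_{\rm light}(A'+\xi)$ one link at a time. Each step leaves a non-negative polynomial of degree at most $r$ in the remaining links. Hence $Z_\omega(\varphi)\ge0$, and (9) holds with $p=2\varepsilon$. The resulting weight does not depend on the angles of closed links, so the derivation of (10) is unchanged. We obtain

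$$
Ma\ge{\rm arccosh}\Big(\frac1{4\varepsilon}-3\Big),\qquad\varepsilon<\frac18 . \tag{14}
$$

At fixed $e$ and $r$, the right-hand side is $g^2/32-O(n)$. The quadratic growth therefore persists, even for a HECO dressed by a neutralizing cloud.

## 4 Consequences for Cross Sections and Mass Constraints

The resummed mass formula gives $M<\Lambda$ for every charge, whereas (1) gives $M>\Lambda$ for $n\ge41$. No charge-independent rescaling of the cutoff reconciles them. By (11), the pair threshold $2M$ already lies above $\Lambda$ for $n\ge37$.

The resummation also multiplies the DY rate by about 1.66 for scalars and 2.1 for fermions [3]. The untruncated lattice theory instead has $\mathcal S<6\times10^{-10}$ at $n=50$ and $\mathcal S<3\times10^{-47}$ at $n=100$. This suppression has the form argued for composite monopoles by Drukier and Nussinov [14].

To express (1) in TeV we need the scale up to which the HECO is point-like. We take $\Lambda=2$ TeV, the benchmark of [5]. This is conservative for a comparison: the analysis of [6] uses diphoton masses up to 2 TeV, and a direct limit of 3 TeV uses point-like vertices at 6 TeV and above. Our bounds scale linearly with $\Lambda$.

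| Lower mass limit (TeV) | $n=50$ | 75 | 100 | 200 | 300 |
|---|---|---|---|---|---|
| MoEDAL PF, spin 0, resummed [5] | 2.90 | 3.18 | 3.31 | 3.44 | 2.50 |
| MoEDAL PF, spin ½, tree level [2] | 3.00 | 3.25 | 3.39 | 3.50 | 2.50 |
| Diphoton, spin 0, resummed [6] | – | – | – | 10.9 | 16.4 |
| Diphoton, spin ½, resummed [6] | – | – | – | 15.6 | 23.4 |
| **Eq. (1), either spin** | **4.0** | **11.6** | **22** | **95** | **216** |
| Eq. (14), either spin, $r=2$ | – | 3.6 | 10.7 | 63 | 152 |

*Table 1. Resummation raises the second row by at most 30% [3]. Dashes mark points outside the validity of a bound. The choice $r=2$ gives eight light Dirac flavours, with the same sum of squared charges as the Standard Model fermions.*

For the Lagrangian of [3–5], Eq. (1) exceeds these limits at every $n\ge50$, by a factor of about five or more for the tabulated $n\ge100$.

The bound is a property of the regularized theory with $\Lambda$ as input, and carries no confidence level. Its constants refer to the lattice cutoff, and we have not proved it for other regulators. It does not cover $n<35$, weak or strong interactions, or indefinite determinants. For extended objects such as nuclei, the appropriate $\Lambda$ is far lower.

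A reader who prefers to keep the resummed cross section can still improve the spin-½ limit, with no lattice and no choice of $\Lambda$. We use the spectral representation of the oblique parameter $Y$ [15], in the spirit of De Rújula's bound on monopoles [16]. For a weak singlet of hypercharge $n$, the hypercharge propagator is

$$
\frac1s+\int\frac{\rho(s')\,ds'}{s'(s-s')},\qquad\rho\ge0,
$$

so that $Y=m_W^2\int\rho\,ds/s^2$. To leading order in the couplings of the incoming fermions, and to all orders in $n$, the inclusive DY cross section at $s\gg m_Z^2$ is proportional to $\rho/s$. If it is at least $K$ times the tree-level one, then

$$
Y\ge m_W^2\,\frac{Kn^2g_Y^2}{12\pi^2}\int_{4M^2}^\infty\frac{ds}{s^2}\,\frac{\beta(3-\beta^2)}{2}=\frac{Kn^2g_Y^2m_W^2}{60\pi^2M^2},\qquad\beta^2=1-\frac{4M^2}{s}. \tag{15}
$$

Take $K=2.1$ and $g_Y=0.357$, and assume no cancellation by other new physics. The LEP limit $Y<4\times10^{-4}$ at 95% CL [17] gives $M>85\,n$ GeV, without requiring $M\gtrsim10$ TeV. The estimated LHC limit $|Y|\lesssim2\times10^{-4}$ [18] gives $M\gtrsim120\,n$ GeV, provided the new states lie above the dilepton masses probed. Both exceed the $78\,n$ GeV of [6]. For scalars, the analogous argument does not improve on [6].
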